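\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cN}{\mathcal N}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
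\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title[Non-abelian phase tropical varieties]{Phase tropical varieties in reductive groups and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a generic complete intersection in a real or complex reductive group, or symmetric space, degenerating along a triangulation of its weights, is ambient isotopic to its phase tropical limit. We also compute the monodromy. This settles two conjectures of Bengu\c s-Lasnier and Shkolnikov on $SL_2$, and gives the monodromy formula conjectured by Kerr and Zharkov for all reductive groups.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a real or complex reductive group with maximal compact subgroup $K$. Take finitely many representations $V_a$, $a\in A$, and a function $\eta:A\to\R$. We study the family $X_t\subset G$ cut out by equations
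$$
\sum_{a\in A} t^{\eta(a)} f_{j,a}(g)=0,\qquad j=1,\dots,m,
$$
where $f_{j,a}$ is a matrix coefficient of $V_a$. The polar decomposition gives rescaling maps $R_s(ke^\xi)=ke^{s\xi}$. The phase tropical variety $\cT$ is the limit of $R_s(X_t)$ for $t=e^{-1/s}\to0$. It lies over a polyhedral subdivision of the Weyl chamber, and its fibers are non-abelian coamoebas.

Suppose that $\eta$ triangulates the weights of the $V_a$. Theorem \ref{thm:main} says that for generic coefficients $X_t$ is ambient isotopic to $\cT$. In particular, $\cT$ is a locally flat submanifold. The isotopy extends to the projective compactification, which may be singular, and $G$ may be replaced by a reductive symmetric space. For hypersurfaces whose triangulation does not cross the walls, non-degeneracy of the coefficients is enough. Over $\C$ such triangulations exist in all sufficiently divisible degrees (Proposition \ref{prop:exist}). Theorem \ref{thm:monodromy} identifies the monodromy with the shear $ke^\xi\mapsto ke^{(1-2\pi i)\xi}$.

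For a real torus the main theorem is combinatorial patchworking, due to Viro \cite{V83} and extended to higher codimension in \cite{St,RRS}. For hypersurfaces in a complex torus the homeomorphism was conjectured by Viro \cite{V11} and proved by Kerr and Zharkov \cite{KZ} and by Kim and Nisse \cite{KN}, using Mikhalkin's decomposition \cite{Mi}. Zharkov \cite{Zh} obtained the ambient isotopy for the pair-of-pants. The shear was conjectured to be the monodromy in \cite[Section 3.4]{KZ}. See \cite{Ya} for a description of the monodromy on the complex side.

Non-abelian amoebas and phase tropical limits were introduced for $PSL_2$ by Mikhalkin, Shkolnikov and Petrov \cite{MS,SP}. Bengu\c s-Lasnier and Shkolnikov \cite{BS} computed the limits of surfaces in $SL_2$, and recorded Zharkov's observation that they are manifolds under transversality assumptions. They conjectured that these limits recover the topology of the complex and of the real surface. We prove this in Corollary \ref{cor:sl2}. A patchworking program for $PGL_2$ is laid out in \cite{AS}. Our degenerations are of the kind studied by Alexeev and Brion \cite{AB}.

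The cell decompositions of \cite{KZ} are not available here. The coamoebas are not polyhedral, and the leading coefficients vary over flag varieties, where they vanish or drop rank. Instead, in Section \ref{sec:pants} we make the coefficients into variables. The resulting universal pair-of-pants is the graph of a proximal map in the sense of Minty and Moreau \cite{Minty,Moreau}. Convexity plays a similar role in the lemma on supporting tangent cones in \cite{KZ}. The extra variables are then cancelled with the help of Shiota's o-minimal Hauptvermutung. In Section \ref{sec:general} we reduce the general case to this model.

\section{The universal pair-of-pants}\label{sec:pants}

This section contains the two tools of the paper, Propositions \ref{prop:universal} and \ref{prop:collar}. No group appears in it.

\subsection{Notations}\label{sec:notation}
The word {\bf definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. It contains the semialgebraic sets, the germs of real analytic maps and the function $(x,s)\mapsto x^{1/s}$.

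Let $E$ be a finite dimensional Euclidean or Hermitian space. Let $\cJ$ be a real vector space of self-adjoint operators on $E$ which contains $1$ and is closed under functional calculus, that is, a Jordan algebra. We give it the inner product $\tr(hh')$ and put
$$
\cD=\{\rho\in\cJ : \rho\ge0,\ \tr\rho=1\}.
$$
For diagonal matrices $\cD$ is a simplex. Consider the convex functions on $\cJ$
$$
\phi_s(h)=s\log\tr e^{h/s}\quad(s>0),\qquad \phi_0(h)=\lambda_{\max}(h)=\max_{\rho\in\cD}\tr(h\rho).
$$
They satisfy $0\le\phi_s-\phi_0\le s\log\dim E$. For $s>0$ the subdifferential $\partial\phi_s(h)$ is the single point
$$
\rho_s(h)=e^{h/s}/\tr e^{h/s}\in\cD .
$$
The set $\partial\phi_0(h)$ is the face of $\cD$ on which $\tr(h\rho)$ is maximal.

\begin{lemma}\label{lem:limits}
$\partial\phi_0(h)$ is the set of limit points of $\rho_s(h')$ as $(h',s)\to(h,0)$.
\end{lemma}

\begin{proof}
The subgradient inequality passes to the limit, which gives one inclusion. Conversely, let $\rho\in\partial\phi_0(h)$ and let $h_s$ minimize
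$$
h'\mapsto\phi_s(h')-\tr(\rho h')+\tfrac12|h'-h|^2 .
$$
For $s=0$ the minimum is at $h$. Strong convexity and the uniform convergence of $\phi_s$ give $h_s\to h$. Hence $\rho_s(h_s)=\rho-(h_s-h)\to\rho$.
\end{proof}

\subsection{The universal family as a graph}
The {\bf universal pair-of-pants} of real codimension $n$ is the set $\cU$ of triples $(h,b,s)\in\cJ\times\cJ^n\times[0,1]$ such that
\begin{equation}\label{eq:U}
\tr(b_1\rho)=\dots=\tr(b_n\rho)=0\quad\text{for some }\rho\in\partial\phi_s(h).
\end{equation}

\begin{example}
Let $\cJ$ consist of diagonal matrices, let $n=2$, and let $B_w\in\C$ be the diagonal entries of $b_1+ib_2$. For $s>0$ the condition reads $\sum B_we^{h_w/s}=0$. For $s=0$ it says that $0$ lies in the convex hull of those $B_w$ for which $h_w$ is maximal. The slice $|B_w|=1$, modulo scaling, is the degeneration of the complex pair-of-pants to the phase tropical one.
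\end{example}

\begin{proposition}\label{prop:universal}
There is a definable homeomorphism of $\cJ\times\cJ^n\times[0,1]$ which preserves $s$ and takes $\cU$ to $L\times[0,1]$, where $L$ is a linear subspace of codimension $n$.
\end{proposition}

\begin{proof}
Write $b_i=c_i+\beta_i\cdot1$ with $\tr c_i=0$ and $\beta_i\in\R$, and put $h'=h-\sum\beta_ic_i$. Then $(h',c,\beta)$ is a global coordinate system. Consider the strictly convex function
$$
\zeta\mapsto\phi_s\Bigl(h'+\sum\zeta_ic_i\Bigr)+\tfrac12|\zeta|^2,\qquad\zeta\in\R^n .
$$
Its subgradients at $\zeta=\beta$ are the vectors with components
$$
\tr(c_i\rho)+\beta_i=\tr(b_i\rho),\qquad\rho\in\partial\phi_s(h).
$$
So \eqref{eq:U} says that $\beta$ is the unique minimum point $\zeta(h',c,s)$. This point is definable, and it is locally bounded since $|\zeta_i|\le\|c_i\|$. The function being minimized is jointly continuous, also at $s=0$. Hence $\zeta(h',c,s)$ is continuous. The required homeomorphism replaces the coordinate $\beta$ by $\beta-\zeta(h',c,s)$.
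\end{proof}

\subsection{Cancelling the extra variables}
We use three results of tame topology. Each holds compatibly with finitely many given compact definable subsets, or subpolyhedra in (H). In (T) the given subsets need only be definable.
\begin{itemize}
\item[(T)] A continuous definable map to $\R^q$ is definably trivial over each piece of a finite definable partition of $\R^q$ \cite[Chapter 9]{vdD}.
\item[(F)] A compact definable set with a continuous definable function is definably homeomorphic to a polyhedron on which the function is PL \cite[Theorem 2.2]{Sh}.
\item[(H)] Definably homeomorphic compact polyhedra are PL homeomorphic \cite[Theorem 2.1]{Sh}.
\end{itemize}

Let $P$ be a compact definable set. Put $W=P\times[0,1]$ and $W_0=P\times0$, and let $s$ be the second coordinate. Let $W_1,\dots,W_r\subset W$ be closed definable subsets. We call this collection a {\bf stable product} if the following holds at each $p\in W_0$. For some $q$, the germ of $(W;W_0,W_i)\times\R^q$ at $(p,0)$ is definably homeomorphic to a germ of the form
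$$
\bigl(B\times[0,1);\ B\times0,\ B_i\times[0,1)\bigr).
$$

\begin{proposition}\label{prop:collar}
For a stable product there are $\epsilon>0$ and a definable homeomorphism of $P\times[0,\epsilon]$ which preserves $s$, is the identity on $W_0$, and takes $(W_i\cap W_0)\times[0,\epsilon]$ onto $W_i\cap\{s\le\epsilon\}$ for each $i\ge1$.
\end{proposition}

\begin{proof}
By (F) we may assume that all the sets are polyhedra and $s$ is PL. All germs and maps below carry and respect the distinguished subsets. Let $\mathsf A$ be the germ of $W$ at $p$, and $\mathsf B$ the germ of $W_0\times[0,1)$ at $(p,0)$. Restriction to $s=0$ identifies $B$ with the germ of $W_0\times\R^q$. So $\mathsf A\times\R^q$ and $\mathsf B\times\R^q$ are definably homeomorphic.

\emph{These germs are PL homeomorphic.} Let $f$ be the definable homeomorphism. Choose compact polyhedral neighborhoods $S,S'$ of the base points with $f(S)\subset S'$. Triangulate $S'$ again, definably and compatibly with $f(S)$, the base point and the distinguished subsets. By (H), the new polyhedron $S'$ is PL homeomorphic to the old one, and its subpolyhedron $f(S)$ is PL homeomorphic to $S$. Both homeomorphisms preserve base points, and the claim follows.

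\emph{The factor $\R^q$ cancels} (cf.\ \cite{Mo}). We regard PL germs as fans. Write $\mathsf A\cong\mathsf A'\times\R^i$ and $\mathsf B\cong\mathsf B'\times\R^j$, where neither $\mathsf A'$ nor $\mathsf B'$ splits off a line up to PL homeomorphism. By symmetry assume $i\le j$. Subdivide the product fans so that the homeomorphism
$$
\mathsf A'\times\R^{i+q}\to\mathsf B'\times\R^{j+q}
$$
is simplicial. Take a cone $\sigma\subset0\times\R^{i+q}$ of dimension $i+q$. Its star modulo its linear span is $\mathsf A'$. The relative interior of the image of $\sigma$ lies in that of $\tau\times\R^{j+q}$, for some cone $\tau$ of $\mathsf B'$. Comparing the stars gives
$$
\mathsf A'\cong(\operatorname{Star}\tau/\operatorname{span}\tau)\times\R^{\dim\tau+j-i}.
$$
Hence $\tau=0$, $i=j$ and $\mathsf A\cong\mathsf B$.

Thus $W_0$ is locally collared in $W$, by local collars in which every $W_i$ is a product. A compact locally collared subpolyhedron is collared \cite[Theorem 2.25]{RS}. The collar is built by pushing along the local collars one after another, so the $W_i$ remain products. We may therefore identify a neighborhood of $W_0$ with $W_0\times[0,1]$. Denote the collar coordinate by $s'$.

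\emph{The coordinate $s'$ can be replaced by $s$.} Triangulate the collar, with the $W_i$ as subcomplexes, so that $s$ and $s'$ are linear on simplices. Both vanish exactly on $W_0$. For a point near $W_0$, multiply its barycentric coordinate at each vertex $v\notin W_0$ by $s'(v)/s(v)$. Rescale the other coordinates proportionally to keep the sum equal to $1$. For small $\epsilon$ this is a definable homeomorphism $\{s'\le\epsilon\}\to\{s\le\epsilon\}$. It preserves simplices, fixes $W_0$ and takes $s'$ to $s$.
\end{proof}

\section{Phase tropical varieties in groups and symmetric spaces}\label{sec:general}

\subsection{Definitions and the main theorem}
Let $\F$ be $\R$ or $\C$. Let $G$ be the group of $\F$-points of a connected reductive $\F$-group with an involution $\theta$. Choose a $\theta$-stable Cartan decomposition $G=K\exp\fp$. Put $\fq=\{\xi\in\fp:\theta\xi=-\xi\}$, and let $\fa\subset\fq$ be a maximal abelian subspace. A subscript $x$ denotes the centralizer of $x\in\fa$. We use two standard facts \cite{Ro}. First, $G=K\exp(\fa)G^\theta$. Second, every element of $\fq_x$ is conjugate into $\fa$ under $K^\theta_x$.

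Let $V=\bigoplus_{a\in A}V_a$ be an orthogonal sum of algebraic representations over $\F$, not necessarily irreducible. The inner product is chosen so that $K$ acts by isometries and $\fp$ by self-adjoint operators. The group acts on $\cE=\bigoplus_a\End(V_a)$ by
$$
g*M=g\,M\,\theta(g)^{-1}.
$$
Our ambient space is the orbit $Y=G*[1]\subset\PP(\cE)$. Its closure in the Euclidean topology is denoted by $\bar Y$. Points of $Y$ have the form $k*[e^x]$ with $k\in K$ and $x\in\fa$. Points of $\bar Y$ have the form $k*[D]$, where $D\ne0$ is a limit of positive multiples of operators $e^x$.

\begin{example}\label{ex:group}
Let $G=G_1\times G_1$, let $\theta$ exchange the factors, and let $G$ act on $V$ through the first factor. Then $(g_1,g_2)*M=g_1Mg_2^{-1}$, and $Y$ is the image of the group $G_1$ in $PGL(V)$. If $G_1$ is a complex torus, $\bar Y$ is a projective toric variety.
\end{example}

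Write $M=U|M|$ for the polar decomposition, where $U$ is a partial isometry. For $s>0$ put $R_s(M)=U|M|^s$. This defines a $K$-equivariant homeomorphism of $\bar Y$, which restricts to a diffeomorphism of $Y$.

We view $\eta:A\to\R$ as a central element of $\cE$. For $u=(u_1,\dots,u_m)\in\cE^m$ put $\ell_u(M)=(\tr u_1M,\dots,\tr u_mM)\in\F^m$ and
$$
\bar X_t=\{[M]\in\bar Y:\ell_u(t^\eta M)=0\},\qquad X_t=\bar X_t\cap Y .
$$

A {\bf weight} is a pair $w=(a,\mu)$, where $\mu\in\fa^*$ occurs in $V_a$. Let $\Pi_w$ be the orthogonal projector onto its weight space. For $x\in\fa$, the {\bf cell} $\gamma(x)$ is the set of weights maximizing $\mu(x)-\eta(a)$.

\begin{definition}
The function $\eta$ is {\bf simplicial} if in every cell the points $\mu$, listed once for each weight, are affinely independent. It is {\bf diagonal} if, in addition, no cell contains two weights with the same $a$.
\end{definition}

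For a torus both conditions say that $\eta$ induces a triangulation, with the unused monomials strictly above the lower hull. From now on $\eta$ is simplicial. Perturbing $x$ shows that a non-empty subset of a cell is a cell.

For each cell $\gamma$ choose $x$ with $\gamma=\gamma(x)$. Then $\Pi_\gamma=\sum_{w\in\gamma}\Pi_w$ projects onto the top eigenspace $E_\gamma$ of $x-\eta$. Put
$$
\cJ_\gamma=(\fq_x+\R)\,\Pi_\gamma\subset\cE .
$$
We regard its elements as operators on $E_\gamma$ extended by zero. Functional calculus is always taken on $E_\gamma$.

\begin{lemma}\label{lem:cells}
\begin{enumerate}
\item $\cJ_\gamma$ consists of the operators $k*\sum_{w\in\gamma}c_w\Pi_w$ with $k\in K_x^\theta$ and $c_w\in\R$. In particular it is a Jordan algebra as in Section \ref{sec:notation}. If $\eta$ is diagonal, it is spanned by the $\Pi_w$.
\item If all $c_w\in\C^*$, then $\sum_{w\in\gamma}c_w\Pi_w$ is a multiple of $g*\Pi_\gamma$ for some $g\in G(\C)$. If all $c_w>0$, one can take $g\in\exp\fa$.
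\item There is $\delta>0$ such that, for every $x$, the weights at which $\mu(x)-\eta(a)$ is within $\delta$ of its maximum form a cell.
\end{enumerate}
\end{lemma}

\begin{proof}
Affine independence says that $(\fa+\R)\Pi_\gamma$ is the real span of the $\Pi_w$, $w\in\gamma$. Conjugating gives (1), and exponentiating gives (2). In the diagonal case the $\Pi_w$ are the blocks of $\Pi_\gamma$, so $K_x^\theta$ fixes each of them.

For (3), let $S$ be a non-empty set of weights which is not a cell. Consider the maximum of $\mu(x)-\eta(a)$ over all weights minus its minimum over $S$. This is a positive convex piecewise linear function of $x$, so it attains a positive minimum. There are finitely many $S$.
\end{proof}

Let $\cD_\gamma\subset\cJ_\gamma$ be the set of non-negative operators of trace one. For $D$ as above, let $\gamma(D)$ be the set of weights on which $e^{-\eta}D$ takes its largest eigenvalue. It is a cell by Lemma \ref{lem:cells}(3).

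\begin{definition}\label{def:T}
The {\bf coamoeba} of a cell is
$$
\cC_\gamma=\{k\in K:\ \ell_u(k*\rho)=0\text{ for some }\rho\in\cD_\gamma\}.
$$
The {\bf compactified phase tropical variety} is
$$
\bar\cT=\{k*[D]\in\bar Y: k\in\cC_{\gamma(D)}\},
$$
and the {\bf phase tropical variety} is $\cT=\bar\cT\cap Y$.
\end{definition}

We will see in Section \ref{sec:local} that the condition on $k$ depends only on the point $k*[D]$, and not on the choices of $x$. For a hypersurface in a complex torus, $\cT$ is the phase tropical hypersurface of \cite{KZ}.

\begin{example}
In Example \ref{ex:group} take $G_1=GL_n(\C)$, $V=\C^n\oplus\C$ and $\eta=0$. The hypersurface $\tr(u_1g)+1=0$ is a matrix pair-of-pants. Here $\eta$ is simplicial, but not diagonal for $n>1$. A unitary matrix $U$ lies in $\cT$ exactly when the numerical range of $u_1U$ meets $\R_{\le0}$.
\end{example}

We call $u$ {\bf non-degenerate} if, for every cell $\gamma$, zero is a regular value of the map $g\mapsto\ell_u(g*\Pi_\gamma)$ on $G(\C)$. By Bertini's theorem this holds on a dense Zariski open subset of $\cE^m$.

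\begin{theorem}\label{thm:main}
Let $\eta$ be simplicial.
\begin{enumerate}
\item There is an open dense definable set $\Omega\subset\cE^m$ of non-degenerate coefficients with the following property. For $u\in\Omega$ there is a definable isotopy $\psi_s$, $0\le s\le\epsilon$, of the pair $(\bar Y,Y)$ such that $\psi_0=\mathrm{id}$ and
$$
\psi_s(\bar\cT)=R_s(\bar X_t),\qquad t=e^{-1/s}.
$$
\item If $\eta$ is diagonal and $m=1$, such an isotopy exists for every non-degenerate $u$.
\end{enumerate}
In both cases $\bar\cT$ is the Hausdorff limit of $R_s(\bar X_t)$ and is PL homeomorphic to $\bar X_t$ for small $t>0$. Moreover, $\cT$ is a locally flat submanifold of $Y$, ambient isotopic to $X_t$.
\end{theorem}

\begin{remark}
Some condition on $u$ is needed. For the surface $g_{21}=0$ in $PGL_2(\C)$, the set $\cT$ has points where it is the product of a node and a disk. The complement of $\Omega$ has measure zero, but our proof does not show that it lies in a complex hypersurface. We do not know whether (2) holds for all simplicial $\eta$ and all $m$.
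\end{remark}

\subsection{Local structure}\label{sec:local}
It is convenient to work on the cone
$$
\hat Y=\{e^{-\eta}M:[M]\in\bar Y\}\subset\cE\setminus0,
$$
which is locally $\bar Y\times\F^*$. Its part over $\bar Y\setminus Y$ will be called the boundary. The group $\hat G=G\times\F^*$ acts on $\hat Y$ and preserves the boundary. Put $\hat K=K\times\{|c|=1\}$.

For $t=e^{-1/s}$ we have $t^\eta R_{1/s}(M)=R_{1/s}(e^{-\eta}M)$. So the cone over $R_s(\bar X_t)$ is given in $\hat Y$ by
\begin{equation}\label{eq:cone}
\ell_u(R_{1/s}M)=0 .
\end{equation}

Up to $\hat K$ and scaling, every point of $\hat Y$ is of the form $M_0=e^{-\eta}D$ with $\|M_0\|=1$. Fix such a point. Put $\gamma=\gamma(D)$, $\Pi=\Pi_\gamma$ and $\cJ=\cJ_\gamma$, and let $x$ be the element chosen for $\gamma$. Take $\vartheta\in(e^{-\delta},1)$ larger than all eigenvalues of $M_0$ other than $1$. For $M\in\cE$ near $M_0$, split the singular value decomposition at $\vartheta$:
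$$
M=M^++M^-,\qquad\|M^-\|<\vartheta .
$$
Both summands are real analytic in $M$, and $M_0^+=\Pi$.

Let $\fn$ be the sum of the positive eigenspaces of $\operatorname{ad}x$. The Cartan involution exchanges the positive and negative eigenspaces, so
\begin{equation}\label{eq:iwasawa}
\fg=\fk+\fq_x+\fp_x^\theta+\fn .
\end{equation}
The last two summands annihilate $\Pi$ under the action $*$. Indeed, $\fp_x^\theta$ acts by commutators and commutes with $\Pi$. An element $\nu\in\fn$ raises the eigenvalues of $x-\eta$ and $\theta\nu$ lowers them, so $\nu\Pi=\Pi\,\theta\nu=0$.

\begin{lemma}\label{lem:normal}
On a neighborhood of $M_0$ in $\cE$ there are analytic maps $\kappa$ to $\hat K$ and $h$ to $\cJ$, with $\kappa(M_0)=1$ and $h(M_0)=0$, such that
\begin{equation}\label{eq:normal}
R_{1/s}M=\kappa(M)*e^{h(M)/s}+R_{1/s}M^-\qquad\text{for }M\in\hat Y,\ s>0.
\end{equation}
The restriction of $h$ to the orbit $\hat G*M_0$ is a submersion at $M_0$.
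\end{lemma}

\begin{proof}
We first show that $M^+$ lies in the orbit $O=\hat G*\Pi$ for all $M\in\hat Y$ near $M_0$. Write $M=k*(e^{-\eta}D')$ with $k\in\hat K$. The weights on which $e^{-\eta}D'$ exceeds $\vartheta$ form a cell $\gamma'$, by Lemma \ref{lem:cells}(3). By Lemma \ref{lem:cells}(2), $M^+\in\hat G*\Pi_{\gamma'}$. The partial isometry of $M^+$ is $k*\Pi_{\gamma'}$, and it tends to $\Pi$ as $M\to M_0$. The orbits $\hat K*\Pi_{\gamma'}$ are compact and finite in number. So $\Pi\in\hat K*\Pi_{\gamma'}$ when $M$ is close enough to $M_0$, and then $M^+\in O$.

By \eqref{eq:iwasawa}, the map $\hat K\times\cJ\to O$ given by $(\kappa,h)\mapsto\kappa*e^h$ is a submersion at $(1,0)$. Compose $M\mapsto M^+$ with a local analytic retraction onto the submanifold $O$, and then with a local section of this submersion. This defines $\kappa$ and $h$ with $M^+=\kappa*e^h$ on $\hat Y$, and \eqref{eq:normal} follows.

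Let $\xi\in\fq_x+\R$ and $M=e^{\tau\xi/2}M_0e^{\tau\xi/2}$. Since $\xi$ commutes with $\Pi$, we have $M^+=e^{\tau\xi}\Pi$. On the other hand, $(M^+)^*M^+$ is conjugate to $e^{2h}$ by an isometry which depends smoothly on $\tau$ and equals $1$ at $\tau=0$. Differentiate at $\tau=0$ and multiply by $\Pi$ on both sides. The commutator term disappears and we get $\dot h=\xi\Pi$. These elements fill $\cJ$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $\Phi(M,s)$ be a definable map from a neighborhood of $(M_0,0)$ in $\cE\times[0,1]$ to $\R^l$, continuous together with its derivative in $M$. Suppose that the restriction of $\Phi(\cdot,0)$ to $\hat G*M_0$ is a submersion at $M_0$. Then there is a definable local homeomorphism
$$
(y,\Phi,s):\hat Y\times[0,1]\to Y'\times\R^l\times[0,1]
$$
at $(M_0,0)$, in which the boundary is given by a condition on $y$ alone.
\end{lemma}

\begin{proof}
Choose an $l$-dimensional real subspace $\mathfrak s$ of the Lie algebra of $\hat G$ on which the derivative of $\Phi(\cdot,0)$ is invertible. Choose an affine subspace $S\ni M_0$ complementary to $\mathfrak s*M_0$. The map $(y,\xi)\mapsto e^\xi*y$ is a local diffeomorphism $S\times\mathfrak s\to\cE$. In these coordinates every $\hat G$-invariant set is a product. Put $Y'=S\cap\hat Y$. By the inverse function theorem with the continuous parameters $(y,s)$, the coordinate $\xi$ can be replaced by $\Phi$.
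\end{proof}

For $M\in\hat Y$, let $\cN(M)$ be the set of limit points of $R_{1/s}M'/\tr|M'|^{1/s}$, as $M'\to M$ in $\hat Y$ and $s\to0$. Near $M_0$, the last term of \eqref{eq:normal} is exponentially small compared with $\tr e^{h/s}$. By Lemma \ref{lem:slice}, $h$ is part of a coordinate system. So Lemma \ref{lem:limits} gives
\begin{equation}\label{eq:N}
\cN(M)=\kappa(M)*\partial\phi_0(h(M)).
\end{equation}
In particular $\cN(M_0)=\cD_\gamma$. Since $\cN$ is $\hat K$-equivariant, the cone over $\bar\cT$ is given by
\begin{equation}\label{eq:cone0}
\ell_u(N)=0\quad\text{for some }N\in\cN(M).
\end{equation}
This shows that Definition \ref{def:T} does not depend on any choices.

\begin{lemma}\label{lem:smooth}
Let $u$ be non-degenerate. There is a constant $C$ such that for all small $t$ and all $[M]\in\bar X_t$ the map
$$
\fg\to\F^m,\qquad\alpha\mapsto\ell_u(\alpha*N),\qquad N=t^\eta M/\tr|t^\eta M|,
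$$
has a right inverse of norm at most $C$. In particular $X_t$ is smooth. If $\F=\C$ and $\eta$ is integral, this holds for all small complex $t\ne0$.
\end{lemma}

\begin{proof}
By compactness it suffices to prove surjectivity at each limit point $N$ as $t\to0$. By \eqref{eq:N}, such a point has the form $e^{i\tau\eta}\,k*\rho$ with $k\in\hat K$ and $\rho\in\cD_\gamma$ for some cell $\gamma$. Here $\tau$ is a limit of $\arg t$. By Lemma \ref{lem:cells}(1) and (2), $N$ is a multiple of $g*\Pi_{\gamma'}$ with $g\in G(\C)$ and $\gamma'\subset\gamma$. Since $\ell_u(N)=0$, non-degeneracy gives surjectivity over $\C$. A real linear map is surjective if its complexification is.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $Z\subset\bar Y\times[0,1]\times\cE^m$ be the set whose fiber over $(s,u)$ is $R_s(\bar X_t)$ for $s>0$, and $\bar\cT$ for $s=0$. It is closed and definable by \eqref{eq:cone} and \eqref{eq:cone0}. For fixed $u$ put
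$$
W=\bar Y\times[0,1],\qquad W_1=Z_u,\qquad W_2=(\bar Y\setminus Y)\times[0,1].
$$
By Proposition \ref{prop:collar}, the isotopy exists as soon as this collection is a stable product. The last assertions of the theorem then follow from (H) and Lemma \ref{lem:smooth}, because $R_s$ is isotopic to $R_1=\mathrm{id}$. Euclidean factors are allowed in a stable product, so we may work on $\hat Y$. The group $\hat K$ acts linearly on the coefficients and preserves non-degeneracy. So it suffices to consider the points $M_0$ of Section \ref{sec:local}.

\begin{proof}[Proof of part (1)]
Identify $\F^m$ with $\R^n$. For $M$ near $M_0$, define $b=b(M,s,u)\in\cJ^n$ by
$$
\bigl(\tr(b_i\rho)\bigr)_i=\ell_u(\kappa(M)*\rho)+\frac{\ell_u(R_{1/s}M^-)}{\tr e^{h(M)/s}}\,\tr\rho,\qquad\rho\in\cJ .
$$
The fraction is set equal to zero at $s=0$, and it is continuous there. By \eqref{eq:normal} and \eqref{eq:N}, the conditions \eqref{eq:cone} and \eqref{eq:cone0} both say that $(h,b,s)\in\cU$.

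The map $b$ is real linear in $u$. It is surjective at $(M_0,0)$, as one sees by taking the $u_j$ in the $\F$-span of $\cJ$. Complete it by fixed linear functions $u'$ to a linear coordinate system on $\cE^m$. This remains a coordinate system for $(M,s)$ near $(M_0,0)$. Together with Lemma \ref{lem:slice} for $\Phi=h$, we get definable local coordinates
$$
(y,h,b,u',s)\qquad\text{on }\hat Y\times[0,1]\times\cE^m .
$$
By Proposition \ref{prop:universal}, near $s=0$ the total space, together with $Z$ and the boundary, is locally a product with the $s$-interval.

Now apply (T) to the projection $\bar Y\times[0,1]\times\cE^m\to\cE^m$, compatibly with $Z$, the boundary and $\{s=0\}$. Let $\Omega$ be the union of the interiors of the pieces, intersected with a dense Zariski open set of non-degenerate coefficients. For $u\in\Omega$, each germ of $(W;W_0,W_1,W_2)\times\cE^m$ is definably homeomorphic to the corresponding germ of the total space. So the collection is a stable product.
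\end{proof}

\begin{proof}[Proof of part (2)]
Now $h=\sum_{w\in\gamma}h_w\Pi_w$. Put $B_w=\ell_u(\kappa(M)*\Pi_w)\in\F$. For one chosen $w_0\in\gamma$, add to $B_{w_0}$ the term
$$
e^{-h_{w_0}/s}\,\ell_u(R_{1/s}M^-).
$$
This term tends to zero as $s\to0$, together with its derivative in $M$. Indeed, $R_{1/s}N$ is a block of the matrix obtained by applying $z\mapsto|z|^{1/s}\operatorname{sgn}z$ to $\left(\begin{smallmatrix}0&N\\N^*&0\end{smallmatrix}\right)$. For $s<1/2$ it is of class $C^1$, and its derivative on $\|N\|<\vartheta$ is $O(s^{-1}\vartheta^{1/s})$.

For $s>0$ the set $Z_u$ is given by $\sum B_we^{h_w/s}=0$. For $s=0$ it is given by the condition that $0$ lies in the convex hull of the $B_w$ with $h_w$ maximal. Let $I$ be the set of $w$ with $B_w(M_0,0)=0$. Put
$$
(h'_w,B'_w)=\begin{cases}(h_w,\ B_w),&w\in I,\\ (h_w+s\log|B_w|,\ B_w/|B_w|),&w\notin I.\end{cases}
$$
The equations of $Z_u$ keep their form in the variables $(h',B')$. We claim that $\Phi=(h',B')$ satisfies the hypothesis of Lemma \ref{lem:slice}. For $w\notin I$, we regard $B_w'$ as an angle if $\F=\C$, and as a constant if $\F=\R$.

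Since $\eta$ is diagonal, the non-zero blocks of $M^+$ are $e^{h_w}\kappa*\Pi_w$. Hence, at $s=0$, moving $M_0$ along $\fa+\R$ changes $h$ arbitrarily and does not change $B$. Moving it by $k\in\hat K$ does not change $h$ and gives $B_w=\ell_u(k*\Pi_w)$.

The functionals $\alpha\mapsto\ell_u(\alpha*\Pi_w)$ on $\fg$, for $w\in I$, are linearly independent over $\F$. Otherwise some $N=\sum_{w\in I}c_w\Pi_w\neq0$ would satisfy $\ell_u(N)=0$ and $\ell_u(\fg*N)=0$. By Lemma \ref{lem:cells}(2), this contradicts non-degeneracy. The functionals vanish on the last three summands of \eqref{eq:iwasawa}, which act on each $\Pi_w$ by scalars. So they map $\fk$ onto $\F^I$. Finally, if $\F=\C$, the directions $i(\fa+\R)$ rotate the $B_w$ with $w\notin I$ independently, and keep the others equal to zero. This proves the claim.

Thus $(y,h',B',s)$ are local coordinates. Multiply by a Euclidean space with coordinates $r_w$, $w\notin I$. For these $w$, replace $(h'_w,B'_w,r_w)$ by $(h'_w-sr_w,\ e^{r_w}B'_w)$. Now all the coefficients are free variables, and the set becomes an open piece of $Y'\times\cU$. By Proposition \ref{prop:universal} the collection is a stable product.
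\end{proof}

\begin{remark}
The proof of (2) is unchanged if $u$ is replaced by a continuous definable function $u(t)$ with $u(0)$ non-degenerate. So the coefficients may be convergent Puiseux series.
\end{remark}

\subsection{Examples and existence of triangulations}
We begin with the setting of \cite[Section 2]{BS}. In Example \ref{ex:group} take $G_1=SL_2$ and $V_j=(\F^2)^{\otimes j}$ for $0\le j\le d$. Let $\eta(j)$ be strictly increasing and strictly convex. Then
$$
X_t=\Bigl\{g\in SL_2:\ \sum_j t^{\eta(j)}f_j(g)=0\Bigr\},
$$
where $f_j$ is a form of degree $j$ in the matrix entries. For $j\geq1$, let $C_j$ be the curve $f_j=0$ on the quadric $\{\det=0\}\subset\C\PP^3$.

Write $g=k_1\operatorname{diag}(e^r,e^{-r})k_2^{-1}$ with $r\ge0$, and put $B=k_1\operatorname{diag}(1,0)k_2^{-1}$. Then $g\in\cT$ exactly when $0$ lies in the convex hull of those $f_j(B)$ for which $jr-\eta(j)$ is maximal. Over $\C$ this is the closure of the phase tropical diagram of \cite{BS}. Over $\R$ it is its real part. The following two statements are conjectured there.

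\begin{corollary}\label{cor:sl2}
Suppose that $f_0\ne0$, the curves $C_j$ are smooth, and each $C_j$ is transversal to $C_{j+1}$. Then the phase tropical surface is homeomorphic to the surface cut out in $SL_2(\C)$ by a generic polynomial of degree $d$. If the $f_j$ are real, its real part is ambient isotopic in $SL_2(\R)$ to a smooth surface cut out by a real polynomial of degree $d$.
\end{corollary}

\begin{proof}
Up to the Weyl group, a cell consists of the highest weight of one $V_j$, or of those of two consecutive ones. So $\eta$ is diagonal. The truncations $f_j$ and $f_j+f_{j+1}$ have no singular zeros on the cone of rank one matrices. For $f_j$ this is the smoothness of $C_j$. At a singular zero of $f_j+f_{j+1}$ both forms vanish by Euler's formula, and this contradicts transversality. So Theorem \ref{thm:main}(2) applies over both fields.

For small $t$ the surface $X_t$ is smooth. Since $C_d$ is smooth, its projective closure is smooth and transversal to the hyperplane at infinity. All complex surfaces of this kind are diffeomorphic.
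\end{proof}

\begin{example}
Take $G_1=GL_2$, $V_j=\operatorname{Sym}^j\F^2\otimes\det^{(d-j)/2}$ for $j=d,d-2,\dots$, and $\eta(j)=j^2$. This is simplicial, and it is diagonal for even $d$. We obtain phase tropical models of surfaces of every degree in $\PP^3=\overline{PGL_2}$. The same representations with $G=GL_2(\C)$ and $\theta(g)=(g^T)^{-1}$ give plane curves relative to a conic.
\end{example}

\begin{example}
Take $G_1=GL_n$, $V_j=\Lambda^j\F^n$ for $0\le j\le n$, and $\eta(j)=-j^2$. Then $\bar Y$ is the Grassmannian $Gr(n,2n)$. Suppose $x_1\ge\dots\ge x_n$, and let $0<j<n$ maximize $x_1+\dots+x_j+j^2$. Then $x_j>x_{j+1}$, so only the highest weight of $V_j$ lies in the cell. The highest weights are affinely independent. Hence $\eta$ is diagonal, and the theorem applies to linear sections of every codimension.
\end{example}

In general, let $\F=\C$, let $V'$ be any representation of $G$, and let $\bar Y\subset\PP(\End V')$ be the corresponding compactification. Let $V_a$, $a\in A$, be the distinct irreducible constituents of $(V')^{\otimes d}$. They give the Veronese embedding of $\bar Y$, and the components of $\ell_u$ are arbitrary forms of degree $d$.

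\begin{proposition}\label{prop:exist}
For all sufficiently divisible $d$ there is a diagonal function $\eta:A\to\Z$. Consequently, a general intersection of $\bar Y$ with any number of hypersurfaces of degree $d$ is homeomorphic to a compactified phase tropical variety.
\end{proposition}

\begin{proof}
Extend $\fa$ to a $\theta$-stable maximal abelian subspace of $\fp$. Choose compatible positive systems of roots and restricted roots, and a rational inner product invariant under $\theta$ and the Weyl group. Let $P$ be the convex hull of the weights of $V'$. Let $P_+$ be the dominant part of its projection to $\fa^*$. The restricted highest weights $\mu_a$ lie in $dP_+$.

Every vertex $p$ of $P_+$ is the projection of a rational dominant point of $P$. To see this, take the shortest $\lambda\in P$ over $p$, and suppose that $\langle\lambda,\alpha\rangle<0$ for a positive root $\alpha$. The root $\alpha'=-\theta\alpha$ has the same restriction as $\alpha$, and
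$$
\langle\lambda,\alpha+\alpha'\rangle=2\langle p,\alpha|_\fa\rangle\ge0 .
$$
So $\langle\lambda,\alpha'\rangle>0$. Since $P$ is convex and Weyl invariant, $\lambda+c(\alpha-\alpha')\in P$ for small $c>0$. This is a shorter point over $p$, a contradiction.

For a rational dominant $\lambda\in P$ and sufficiently divisible $d$, the representation with highest weight $d\lambda$ occurs in $(V')^{\otimes d}$ \cite{Ti,KK}. So we may assume that the vertices of $dP_+$ are among the $\mu_a$. Put
$$
\eta(a)=\eta_0(a)+\Lambda\,\mu_a(x_0),
$$
where $\eta_0$ is a generic rational function on $A$, the point $x_0\in\fa$ is rational and strictly dominant, and $\Lambda$ is a large integer.

By Weyl symmetry it suffices to examine $\gamma(x)$ for dominant $x$. The indices $a$ occurring in it maximize $\mu_a(x')-\eta_0(a)$, where $x'=x-\Lambda x_0$. Their $\mu_a$ are affinely independent, because $\eta_0$ is generic. Take such an $a$, and a simple restricted root $\alpha$ with $\alpha(x)=0$.

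Suppose that $\langle\mu_a,\alpha\rangle>0$. Then $\mu_a-c\alpha\in dP_+$, for a constant $c>0$ independent of $x$ and $\Lambda$. So some vertex $\mu_b$ satisfies
$$
\mu_b(x')\ge\mu_a(x')+c\Lambda\alpha(x_0).
$$
For large $\Lambda$ this contradicts the choice of $a$. Thus $\mu_a$ is fixed by the stabilizer of $x$ in the restricted Weyl group. All restricted weights of $V_a$ lie in the convex hull of the orbit of $\mu_a$. It follows that $\mu_a$ is the only one maximizing $x$. Hence $\eta$ is diagonal, and a multiple of it is integral.

The homeomorphism type of $\{\ell_u=0\}\cap\bar Y$ is constant on a dense Zariski open set of $u$. If $u$ lies in this set, so does $t^\eta u$ for all but finitely many $t$. Choose such a $u$ in $\Omega$ and apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Monodromy}
Let $\F=\C$ and let $\eta$ be integral. Write a point of $Y$ as $[Ue^\xi]$, with $U$ unitary and $\xi$ self-adjoint of trace zero. The {\bf shear}
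$$
S_\tau[Ue^\xi]=[Ue^{(1-i\tau)\xi}]
$$
sends $k*[e^x]$ to $(ke^{-i\tau x/2})*[e^x]$, so it is a smooth flow on $Y$. For a torus, $S_{2\pi}$ translates the argument by the tropical coordinate. Up to orientation of the loop and normalization of angles, it is the map of \cite[Section 3.4]{KZ}.

\begin{theorem}\label{thm:monodromy}
In either case of Theorem \ref{thm:main}, the pairs $(Y,X_t)$ form a fiber bundle over each small circle $|t|=e^{-1/s}$. Under the homeomorphism $\psi_s^{-1}R_s$, its monodromy is isotopic to $S_{2\pi}$ as a homeomorphism of the pair $(Y,\cT)$.
\end{theorem}

\begin{proof}
Put $t=e^{-1/s+i\tau}$ and $\Xi=\xi-\eta$. The set $R_s(X_t)$ is given by $\ell_u(N)=0$, where
$$
N=e^{i\tau\eta}\,Ue^{\Xi/s}/\tr e^{\Xi/s}.
$$
Let $\sigma$ be the vector field of the shear, and $\lambda$ the top eigenvalue of $\Xi$. The derivative of $N$ along $\partial_\tau+\sigma$ is
$$
-iN\Xi=-i\lambda N+iN(\lambda-\Xi).
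$$
Since $ze^{-z/s}\le s$ for $z\ge0$, the last term has norm at most $s$. So on the zero set the derivative of $\ell_u(N)$ is $O(s)$, uniformly.

We correct this error using the group action. For $\alpha\in\fg$, let $v_s(\alpha)$ be the image under $R_s$ of the vector field of $\alpha$ on $Y$. It moves $[N]$ in the direction $\alpha*N$. By Lemma \ref{lem:smooth}, the least-norm solution of the tangency equation on the zero set is smooth and $O(s)$. Extend it by a partition of unity. We get a smooth function $\alpha$ on $Y\times(0,\epsilon]\times S^1$, with $|\alpha|=O(s)$, such that
\begin{equation}\label{eq:field}
\partial_\tau+\sigma+v_s(\alpha)
\end{equation}
is tangent to the zero set.

We claim that along $v_s(\alpha)$
\begin{equation}\label{eq:bound}
\|\dot U\|\le C|\alpha|,\qquad\|\dot\xi\|\le C|\alpha|\,(\|\xi\|+s),
\end{equation}
with $C$ independent of $s$. The field of $\alpha$ is the sum of a left and a right multiplication of $g=Ue^{\xi/s}$. Consider $\dot g=g\beta$. Take an orthonormal eigenbasis of $\xi$ and put $p_i=e^{\xi_i/s}$. The equation $\dot g=g\beta$ and its adjoint give
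$$
(U^{-1}\dot U)_{ij}=\frac{p_i\beta_{ij}-p_j\bar\beta_{ji}}{p_i+p_j},\qquad
\dot\xi_{ij}=(\xi_i-\xi_j)\,\frac{p_i^2\beta_{ij}+p_j^2\bar\beta_{ji}}{p_i^2-p_j^2},
$$
with the limiting value when $\xi_i=\xi_j$. Since $z\coth(z/s)\le z+s$ for $z\ge0$, the bounds \eqref{eq:bound} hold. Left multiplication is reduced to this case by passing to $g^*=U^{-1}e^{U\xi U^{-1}/s}$.

The shear does not change $\xi$, and $\|\xi\|$ is a proper function on $Y$. So by \eqref{eq:bound} the field \eqref{eq:field} is complete. Its flow makes the family a bundle, and its time $2\pi$ map $m_s$ is the monodromy of the pair $(Y,R_s(X_t))$.

Also by \eqref{eq:bound}, $v_s(\alpha)\to0$ uniformly on compact sets as $s\to0$. By Gronwall's inequality, $m_s^{\pm1}\to S_{2\pi}^{\pm1}$ uniformly on compact sets. Put $m_0=S_{2\pi}$. The homeomorphisms $\psi_s^{-1}m_s\psi_s$ depend continuously on $s\in[0,\epsilon]$. They preserve the closed set $\cT$ for $s>0$, hence also for $s=0$. This is the required isotopy.
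\end{proof}

\end{document}
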